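\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ap}{\mathcal A}
\newcommand{\Hdim}{\operatorname{Hdim}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Acylindrical limit sets and the Apollonian gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct convex cocompact acylindrical hyperbolic $3$--manifolds whose limit set has strictly smaller Hausdorff dimension than the Apollonian gasket. This disproves a conjecture of Douba, Sambarino and Vargas Pallete. The examples come from an instability of the gasket: its dimension can be lowered by quasiconformal deformations, with dilatation arbitrarily close to $1$, of finite index subgroups of its symmetry group. The only numerical information used is that the dimension of the gasket lies strictly between $1$ and $\frac32$.
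\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\subsection{Background and motivation}

A complete hyperbolic $3$--manifold $M=\HH^3/\Gamma$ has a \emph{limit set} $\Lambda(\Gamma)$ in the Riemann sphere $\widehat\C$. It is \emph{convex cocompact} if the convex hull of $\Lambda(\Gamma)$ has compact quotient. In this case $M$ is the interior of a compact manifold, and it is called \emph{acylindrical} if this compact manifold has incompressible boundary and contains no essential annulus. When the boundary is nonempty, an equivalent condition is that $\Lambda(\Gamma)$ be a Sierpi\'nski carpet; see for instance \cite{MMO}.

The Hausdorff dimension $\Hdim\Lambda(\Gamma)$ is constrained by the topology of $M$. Canary, Minsky and Taylor \cite{CMT}, using work of Sullivan \cite{Sul1} and Bishop--Jones \cite{BJ}, studied its infimum over all hyperbolic structures on a given manifold. They determined when this infimum equals $1$, and showed in particular that it is larger than $1$ in the acylindrical case.

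One can then let the manifold vary as well, and ask how small an acylindrical limit set can be. There is a natural candidate for the extreme case. The reflections in four mutually tangent circles generate a group whose limit set is the \emph{Apollonian gasket} $\Ap$. Throughout the article, we write
$$
\delta=\Hdim \Ap .
$$
Boyd \cite{Boyd1, Boyd2} proved that $1.300<\delta<1.315$, and McMullen \cite{McM3} computed that $\delta\approx1.305688$. The gasket is a limit of carpets, obtained by replacing the tangencies between the four circles by small angles. Douba, Sambarino and Vargas Pallete recently proposed that nothing smaller occurs.

\begin{conj}[Douba--Sambarino--Vargas Pallete \cite{DSV}]
\label{conj:Apollonian}
The infimum of $\Hdim\Lambda(\Gamma)$, taken over all convex cocompact acylindrical hyperbolic $3$--manifolds $\HH^3/\Gamma$, is equal to $\delta$.
\end{conj}

They also predict that, among geometrically finite acylindrical manifolds, the infimum is attained exactly at the Apollonian ones. They relate this to the analogous problem for volume, where Miyamoto's manifolds with geodesic boundary of least volume \cite{Miy} are Apollonian.

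\subsection{Main results}

Conjecture~\ref{conj:Apollonian} is false, and so is its geometrically finite version. The following statement is proved in \S\ref{subsect:Semicontinuity}.

\begin{thm}[Limit sets below the gasket]
\label{thm:Main}
There exists an orientable convex cocompact acylindrical hyperbolic $3$--manifold $\HH^3/\Gamma$ such that
$$
\Hdim\Lambda(\Gamma)<\Hdim\Ap .
$$
\end{thm}

These manifolds are obtained by removing the cusps from the groups of the next theorem, which combines Proposition~\ref{prop:Quasiconformal} and Theorem~\ref{thm:Drop}.

\begin{thm}[Instability of the gasket]
\label{thm:Instability}
For every $K>1$, there exist a finite index subgroup $G$ of the Apollonian reflection group and a $K$--quasiconformal homeomorphism $F\colon\widehat\C\to\widehat\C$ such that $FGF^{-1}$ is a Kleinian group and
$$
\Hdim F(\Ap)<\Hdim\Ap .
$$
\end{thm}

Quasiconformal maps that lower the dimension of the Sierpi\'nski gasket were constructed by Tyson and Wu \cite{TW}. The additional difficulty here is that $F$ must conjugate one Kleinian group to another.

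The construction is explicit. When one of its cusps is placed at infinity, the Apollonian group contains the reflections in a periodic row of circles along the real axis. We keep a piece of this row of length $N$, closed off by two parallel mirrors, and we make two changes.
\begin{enumerate}
\item We bend the two mirrors, so that they become tangent at a finite point whose distance to the row is proportional to $N$.
\item At two positions of the row, far from each other, we replace the reflections by maps that glue one position to the other.
\end{enumerate}
The second change, on its own, only produces another finite index subgroup and has no effect on the dimension. It is the combination of the two that lowers it.

The reason is best seen on the positive eigenfunction of the Laplacian that determines the dimension. If the dimension did not drop, the first change would force the ratio between this eigenfunction and the Apollonian one to vary along the row, following an explicit monotone profile. The second change forces this ratio to take the same value at the two glued positions. Reconciling these requirements costs an energy of order $N^{2-2\delta}$, whereas bending the mirrors can only save an energy $O(N^{1-4\delta/3})$. The cost dominates because $\delta<\frac32$.

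Estimating dimensions through eigenvalue problems on a fundamental polyhedron is a method of Phillips and Sarnak \cite{PS}, based on the theory of Patterson and Sullivan. Our last step, the removal of cusps, is a variant for groups with torsion of the continuity theorems of McMullen \cite{McM1} and Canary--Taylor \cite{CT}, and we give a direct proof of the case that we need.

We do not determine the true value of the infimum in Conjecture~\ref{conj:Apollonian}. Our arguments also leave open the restriction of the conjecture to manifolds whose convex core has totally geodesic boundary.

\section{Ground states}
\label{sect:GroundStates}

Our discrete groups of isometries of $\HH^3$ may contain torsion and reverse orientation. We write $A\lesssim B$ when $A\leq CB$ for a constant $C$, and $A\asymp B$ when $A\lesssim B\lesssim A$. Gradients, volumes and areas are hyperbolic unless stated otherwise.

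\subsection{Dimension and the bottom of the spectrum}

In the upper half-space model, we write points of $\HH^3$ as $X=(z,h)$ with $z=x+iy\in\C$ and $h>0$. The Euclidean distance from $X$ to a point $\xi\in\C$ is denoted by $|X-\xi|$.

\begin{thm}[Sullivan \cite{Sul1, Sul2}]
\label{thm:Sullivan}
Let $\Gamma$ be a nonelementary geometrically finite group with fundamental polyhedron $P$, and let $s=\Hdim\Lambda(\Gamma)$. The bottom of the $L^2$ spectrum of $\HH^3/\Gamma$ is $s(2-s)$ if $s\geq1$, and is $1$ otherwise.

If $s>1$, there is a positive $\Gamma$--invariant function $f$ on $\HH^3$, unique up to scale, such that $\Delta f=-s(2-s)f$ and $\int_Pf^2<\infty$. It satisfies $\int_P|\nabla f|^2=s(2-s)\int_Pf^2$. In every upper half-space model,
\begin{equation}
\label{eq:Poisson}
f(X)=\int_{\C}\Bigl(\frac{h}{|X-\xi|^2}\Bigr)^{s}\,d\nu(\xi)
\end{equation}
for a locally finite measure $\nu$ supported on $\Lambda(\Gamma)\cap\C$ and invariant under the Euclidean isometries contained in $\Gamma$. \qed
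\end{thm}

We call $f$ the \emph{ground state} of $\Gamma$. The point $\infty$ does not contribute to \eqref{eq:Poisson} because the Patterson--Sullivan measure has no atoms. The theorem is usually stated for torsion-free groups that preserve orientation. The general case follows by applying it to a finite index normal subgroup and using uniqueness.

Differentiating \eqref{eq:Poisson} gives, with universal constants,
\begin{equation}
\label{eq:Harnack}
|\nabla\log f|\leq2
\qquad\text{and}\qquad
|\partial_x^2\log f|\lesssim h^{-2}.
\end{equation}
We refer to the first estimate as the Harnack inequality.

\subsection{Coordinates around the real axis}

Let $\rho=\sqrt{y^2+h^2}$ be the Euclidean distance to the real axis. Define $w=x+i\rho\in\HH^2$ and $t\in\R$ by
$$
y=\rho\tanh t,\qquad h=\rho/\cosh t .
$$
In the coordinates $(w,t)$, the hyperbolic metric is $\cosh^2t\,|dw|^2/\rho^2+dt^2$. An element of $\mathrm{PSL}_2(\R)$ acts on $w$ in the usual way and preserves $t$. Consequently, the hypothesis of the next lemma can be checked after any change of model by such an element.

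\begin{lem}
\label{lem:Decay}
Let $f$ be as in Theorem~{\upshape\ref{thm:Sullivan}}. If the Euclidean distance from $(w,t)$ to $\Lambda(\Gamma)\cap\C$ is at least $\rho/5$, then
$$
f(w,t)\lesssim(\cosh t)^{-s}f(w,0).
$$
\end{lem}

\begin{proof}
The points $X=(w,t)$ and $X_0=(w,0)$ are at Euclidean distance at most $2\rho$. Hence $|X_0-\xi|\leq11|X-\xi|$ for every $\xi\in\Lambda(\Gamma)\cap\C$, and we apply \eqref{eq:Poisson}.
\end{proof}

\subsection{The Apollonian ground state}

For $n\in\Z$, let $C_n^\pm$ be the circle of radius $\frac12$ centered at $n\pm\frac i2$, and let $r_n^\pm$ be the reflection in it. We use the same symbol for a circle and for the hyperbolic plane that it bounds. Let $T$ be the translation $z\mapsto z+1$.

The four circles $C_0^\pm$ and $\{x=\pm\frac12\}$ are mutually tangent. They generate the Apollonian reflection group, whose limit set $\Ap$ is contained in $\{|y|\leq\frac12\}\cup\{\infty\}$. This group has index $4$ in the group $W$ generated by the reflections in
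$$
\{y=0\},\quad C_0^+,\quad\{x=\tfrac12\},\quad\{x=0\}.
$$
The group $W$ contains $T$, every $r_n^\pm$, and the reflection in every line $\{x=n\}$.

Let $\phi$ be the ground state of $W$, and let
$$
\lambda=\delta(2-\delta)<1
$$
be its eigenvalue. By symmetry, the normal derivative of $\phi$ vanishes on every plane $C_n^\pm$. We compare $\phi$ with
$$
\Phi_0=h^\delta\rho^{1-2\delta}=(\cosh t)^{-\delta}\rho^{1-\delta}.
$$
Up to a constant factor, $\Phi_0$ is the integral \eqref{eq:Poisson} for $s=\delta$ and for the Lebesgue measure of $\R$. In particular, $\Delta\Phi_0=-\lambda\Phi_0$.

\begin{lem}
\label{lem:Asymptotics}
The function $\phi$ can be normalized so that, for $\rho\geq2$,
$$
\phi\asymp\Phi_0,\qquad \phi/\Phi_0=1+O(\rho^{-1}),\qquad \partial_\rho\log(\phi/\Phi_0)=O(\rho^{-2}).
$$
\end{lem}

\begin{proof}
The measure $\nu$ representing $\phi$ is $T$--invariant and supported in the strip $\{|y|\leq\frac12\}$. Let $\xi$ be in this strip and $\xi'\in\R$, with $\operatorname{Re}\xi$ and $\xi'$ in the same interval $[j,j+1)$. The segment $[\xi,\xi']$ has length at most $2$, and stays at distance at least $\frac34\rho$ from $X$. Write $D_\xi=|X-\xi|^{-2\delta}$, and let $\partial$ be the Euclidean gradient in $X$. Then
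$$
D_\xi\asymp D_{\xi'},\qquad |D_\xi-D_{\xi'}|\lesssim\rho^{-1}D_{\xi'},\qquad |\partial D_\xi-\partial D_{\xi'}|\lesssim\rho^{-2}D_{\xi'}.
$$
Integrate with respect to $d\nu(\xi)\,d\xi'$ and sum over $j$. After normalization, the same three estimates hold for $h^{-\delta}\phi$ and $h^{-\delta}\Phi_0=\rho^{1-2\delta}$. The lemma follows, since $\partial_\rho$ is a Euclidean unit vector.
\end{proof}

\section{A deformation of an Apollonian group}
\label{sect:Deformation}

\subsection{The polyhedron and its face pairings}
\label{subsect:Polyhedron}

Fix a number $\kappa\geq1$. For an integer $N\geq6$ divisible by $3$, set
$$
p=-\kappa N,\qquad a=N/3,\qquad b=2N/3 .
$$
The \emph{mirrors} $M_0$ and $M_N$ are the circles with diameters $[p,0]$ and $[p,N]$. They are tangent to each other at $p$. The mirror $M_0$ is orthogonal to $C_0^\pm$, and $M_N$ is orthogonal to $C_N^\pm$. There is no other intersection between a mirror and a circle $C_n^\pm$ with $0\leq n\leq N$.

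Let $P\subset\HH^3$ be the closed polyhedron lying inside $M_N$, outside $M_0$, and outside all the $C_n^\pm$ with $0\leq n\leq N$. Pair its face $C_a^\pm$ with its face $C_b^\pm$ by the isometry
$$
g^\pm=r_b^\pm\circ T^{b-a},
$$
and pair every other face with itself by reflection. Let $\Gamma_N$ be the group generated by these face pairings.

The same construction makes sense for $p=\infty$, with mirrors $\{x=0\}$ and $\{x=N\}$. We denote the resulting polyhedron and group by $P^\circ$ and $\Gamma_N^\circ$.

\begin{prop}
\label{prop:Poincare}
The groups $\Gamma_N$ and $\Gamma_N^\circ$ are geometrically finite, with fundamental polyhedra $P$ and $P^\circ$, and the correspondence between their generators extends to an isomorphism. In addition, $\Gamma_N^\circ$ has index $4N$ in $W$.
\end{prop}

\begin{proof}
We apply Poincar\'e's Polyhedron Theorem \cite{EP, Mas}. The only edges in $\HH^3$ are four right-angled edges, between faces paired by reflections.

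It remains to find horospheres, at the points where two faces are tangent, that are matched by the face pairings. The faces through $0$, $N$ or $p$ are paired by reflections, which preserve every horosphere at that point. The other tangency points are parabolic fixed points of $W$, and the faces through them are paired by elements of $W$. There, any $W$--invariant family of horospheres will do.

The theorem gives the same presentation for both groups. Finally, the generators of $\Gamma_N^\circ$ belong to $W$, and $P^\circ$ is a union of $4N$ chambers of $W$.
\end{proof}

The ideal boundary of $P$ consists of $N$ quadrilaterals, each bounded by $C_n^\pm$ and $C_{n+1}^\pm$, together with an upper and a lower polygon that have a cusp at $p$. Once the tangency points are removed, it is contained in the domain of discontinuity of $\Gamma_N$, and its translates tile this domain.

\subsection{The quasiconformal conjugacy}

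The next statement is needed for Theorem~\ref{thm:Instability}, but not for Theorem~\ref{thm:Main}.

\begin{prop}
\label{prop:Quasiconformal}
For every $K>1$ there exists $\kappa$ such that, for every $N$, the group $\Gamma_N^\circ$ is conjugate to $\Gamma_N$ by a $K$--quasiconformal homeomorphism of $\widehat\C$.
\end{prop}

\begin{proof}
The M\"obius map $H(z)=pz/(z+p-N)$ fixes $0$ and $N$, and sends the mirrors of $P^\circ$ to those of $P$. Let $d(z)=\min\{|z|,|z-N|\}$. For $|z|\leq3N$ and $\kappa\geq10$,
$$
|H(z)-z|\lesssim d(z)/\kappa\qquad\text{and}\qquad|H'(z)-1|\lesssim1/\kappa,
$$
with universal constants. On the half-strip $\{0\leq x\leq N,\ y>0\}$, choose a smooth function $\chi$ valued in $[0,1]$, with Euclidean gradient $O(1/d(z))$, such that:
\begin{itemize}
\item $\chi=1$ on the two vertical sides and where $y\geq N$;
\item $\chi=0$ where $y\leq\min\{2x,\,2(N-x),\,N/2\}$.
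\end{itemize}
Such a function is obtained by rescaling a fixed one.

The map $F(z)=z+\chi(z)\bigl(H(z)-z\bigr)$ has differential $\mathrm{Id}+O(1/\kappa)$ where $y\leq2N$, and is conformal where $y>N$. It agrees with $H$ on the vertical sides and with the identity on $[0,N]$. For $\kappa$ large, it is therefore a $\bigl(1+O(1/\kappa)\bigr)$--quasiconformal homeomorphism onto the upper half of the region between $M_0$ and $M_N$.

This map fixes every point of $C_1^+,\dots,C_{N-1}^+$. On the side of the upper polygon that lies on $C_0^+$, it moves only the subarc where $x<\frac25$, by $O(1/\kappa)$ in the $C^1$ norm. This subarc is at a definite distance from $C_1^+$, and its image ends on $M_0$ almost orthogonally. We can thus return the image to $C_0^+$ by a diffeomorphism that is supported near it, preserves $M_0$, and is $O(1/\kappa)$--close to the identity in the $C^1$ norm. We do the same at $C_N^+$.

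We now have a map between the upper polygons of $P^\circ$ and $P$. Use its complex conjugate on the lower polygons and the identity on the quadrilaterals. The resulting map respects the face pairings, since it is the identity on $C_a^\pm$ and $C_b^\pm$. It therefore extends to an equivariant quasiconformal homeomorphism between the domains of discontinuity. By Marden's Isomorphism Theorem \cite[Theorem~8.1]{Mar}, applied to torsion-free orientation-preserving subgroups of finite index, such a conjugacy between geometrically finite groups extends quasiconformally to $\widehat\C$. Its dilatation is still $1+O(1/\kappa)$, because $\Ap$ has zero area.
\end{proof}

\subsection{Locating the limit set}
\label{subsect:Models}

We will use three auxiliary upper half-space models, whose coordinates are denoted with primes. The \emph{model at $p$} is given by $z'=-p^2/(z-p)$. For $n\in\{0,N\}$, the \emph{model at $n$} is given by
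$$
z'=-\frac1{z-n}-\eta_n,\qquad\text{where }\eta_n=\frac1{n-p}\in\bigl(0,\tfrac1N\bigr].
$$
In the model at $n$, the mirror $M_n$ becomes $\{x'=0\}$, the circles $C_n^\pm$ become $\{y'=\pm1\}$, and the line $\{x=n\}$ becomes $\{x'=-\eta_n\}$.

\begin{lem}
\label{lem:LimitSet}
\mbox{}
\begin{enumerate}
\item In the model at $p$, every finite point of $\Lambda(\Gamma_N)$ satisfies $|y'|\leq1$.
\item In the model at $n\in\{0,N\}$, every finite point of $\Lambda(\Gamma_N)$ satisfies $|x'|\leq2$. In addition, a point of $P\cap M_n$ with $\rho'\geq10/N$ is at Euclidean distance at least $\rho'/5$ from $\Lambda(\Gamma_N)$.
\end{enumerate}
\end{lem}

\begin{proof}
In the model at $p$, the mirrors are two vertical lines. Between them, the limit set is contained in the closed disks bounded by the $C_j^\pm$. These disks are tangent to the real axis and have diameter $p^2/(j-p)^2\leq1$. Invariance under the reflections in the mirrors gives (1).

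In the model at $n$, the limit set is invariant under the reflections in $\{x'=0\}$ and $\{y'=\pm1\}$. Consider the half-strip bounded by these three lines that contains the ideal boundary of $P$. In it, the limit set is contained in the closed disks cut off by the other faces of $P$. One of these disks comes from the other mirror, and is contained in $\{|z'+\eta_n|\leq1/N\}$. Each of the others has diameter $1/j^2$ and is tangent to the real axis at distance $1/j$ from $-\eta_n$, for some integer $j\geq1$. It follows that every limit point with $|y'|\leq1$ satisfies
$$
|x'|\leq2\qquad\text{and}\qquad|y'|\leq2|x'|+2/N .
$$
The first inequality extends to all finite limit points by reflection.

Let $X\in P\cap M_n$ have coordinates $(0,y',h')$, so that $|y'|\leq1$, and let $D$ be its distance to the limit set. By symmetry, this distance is attained at a limit point of the strip $\{|y'|\leq1\}$. The second inequality then gives $|y'|\leq3D+2/N$. Since $h'\leq D$, we obtain $\rho'\leq4D+2/N$, which proves (2).
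\end{proof}

\section{The dimension of the deformed group}
\label{sect:Drop}

This section is the core of the article.

\begin{thm}
\label{thm:Drop}
For every $\kappa\geq1$ and every sufficiently large $N$,
$$
\Hdim\Lambda(\Gamma_N)<\delta .
$$
\end{thm}

Since $\Gamma_N^\circ$ has finite index in $W$, its limit set is $\Ap$. Theorem~\ref{thm:Instability} therefore follows from Theorem~\ref{thm:Drop} and Proposition~\ref{prop:Quasiconformal}.

We argue by contradiction. Fix $\kappa$, and let $N$ tend to infinity along a sequence for which $s=\Hdim\Lambda(\Gamma_N)\geq\delta$. Constants may now depend on $\kappa$, but not on $N$. Let $f$ be the ground state of $\Gamma_N$. Its eigenvalue $s(2-s)$ is at most $\lambda$, so that
\begin{equation}
\label{eq:Negative}
\int_P\bigl(|\nabla f|^2-\lambda f^2\bigr)\leq0 .
\end{equation}

\subsection{Two comparison functions}

Near the row of circles, we compare $f$ with $\phi$. Far from it, we use instead
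$$
\Phi=\omega\,\Phi_0,\qquad\text{where }\ \omega(w)=\Bigl(\frac{|w-p|}{|p|}\Bigr)^{2\delta-2}.
$$
In the model at $p$ we have $\rho'=p^2\rho/|w-p|^2$, and $\Phi=(\cosh t)^{-\delta}(\rho')^{1-\delta}$. Therefore $\Delta\Phi=-\lambda\Phi$ and $|\nabla\log\Phi|\leq2$, and the normal derivative of $\Phi$ vanishes on both mirrors.

We switch from one function to the other at the intermediate scale
$$
R=N^{2/3}.
$$
Let $A=P\cap\{\rho\leq R,\ x>p/2\}$ and $B=P-A$. The condition on $x$ only serves to exclude the cusp at $p$. For $N$ large, the boundary of $A$ consists of the faces $C_n^\pm$, of the interface $\Sigma=A\cap\{\rho=R\}$, and of the two pieces $Z_n=A\cap M_n$ for $n\in\{0,N\}$. On $Z_n$, we have $|x-n|\lesssim\rho^2/N\leq\rho$.

Define the \emph{energy} and the \emph{size} of $f$ as
\begin{align*}
E&=\int_A\phi^2\,|\nabla(f/\phi)|^2+\int_B\Phi^2\,|\nabla(f/\Phi)|^2,\\
S&=\max\bigl\{\rho^{\delta-1}f(x+i\rho,0);\ 0\leq x\leq N,\ 2\leq\rho\leq N/10\bigr\}>0 .
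\end{align*}
By the Harnack inequality,
\begin{equation}
\label{eq:Size}
f\lesssim S\rho^{1-\delta}
\end{equation}
at every point within bounded hyperbolic distance of the set over which this maximum is taken.

\subsection{The energy is small}

\begin{prop}
\label{prop:Energy}
We have $E\lesssim N^{1-4\delta/3}S^2$. In particular, since $\delta<\frac32$,
$$
N^{\delta-1}\sqrt E=o(S).
$$
\end{prop}

\begin{proof}
For a positive function $u$ with $\Delta u=-\lambda u$, we have the classical identity
$$
|\nabla f|^2-\lambda f^2=u^2|\nabla(f/u)|^2+\operatorname{div}\bigl(f^2\nabla\log u\bigr).
$$
Integrate it over $A$ with $u=\phi$, and over $B$ with $u=\Phi$. There is no flux through the faces $C_n^\pm$, nor through the part of the mirrors that bounds $B$. There is no flux at infinity either, as one sees with $1$--Lipschitz cutoff functions, because $f\in L^2(P)$ and $\nabla\log u$ is bounded. By \eqref{eq:Negative},
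\begin{equation}
\label{eq:Flux}
E\leq\int_\Sigma f^2\,\bigl|\partial_{\mathbf n}\log(\phi/\Phi)\bigr|
+\int_{Z_0\cup Z_N}f^2\,\bigl|\partial_{\mathbf n}\log\phi\bigr|,
\end{equation}
where $\mathbf n$ is a unit normal. We estimate these two integrals.

\smallskip
\noindent\textsc{Step 1.} The interface.

On $P$ we have $|w-p|\leq N-p\leq2|p|$. In the model at $p$, the points of $\Sigma$ thus satisfy $\rho'\geq R/4\geq2$. By Lemmas~\ref{lem:LimitSet}(1) and \ref{lem:Decay}, by \eqref{eq:Size}, and because $s\geq\delta$,
$$
f\lesssim SR^{1-\delta}(\cosh t)^{-\delta}\quad\text{on }\Sigma .
$$
Also, by Lemma~\ref{lem:Asymptotics} and since $|w-p|\geq N/2$ on $A$,
$$
\bigl|\partial_\rho\log(\phi/\Phi)\bigr|\leq\bigl|\partial_\rho\log(\phi/\Phi_0)\bigr|+\frac{(2\delta-2)R}{|w-p|^2}\lesssim\frac1{R^2}+\frac R{N^2}.
$$
On $\Sigma$, the unit normal is $(\rho/\cosh t)\,\partial_\rho$ and the area element is $(\cosh t/\rho)\,dx\,dt$. The coordinate $x$ ranges over an interval of length $O(N)$. The first integral in \eqref{eq:Flux} is therefore
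$$
\lesssim S^2NR^{2-2\delta}\Bigl(\frac1{R^2}+\frac R{N^2}\Bigr)=2N^{1-4\delta/3}S^2 .
$$

\smallskip
\noindent\textsc{Step 2.} The mirrors.

Let $n\in\{0,N\}$, and work in the model at $n$. There, $Z_n$ is contained in $\{x'=0,\ |y'|\leq1\}$, and its area element is $dy'\,dh'/(h')^2$. On $Z_n$ we have $\rho'=\rho/|w-n|^2\asymp1/\rho$. In particular $\rho'\gtrsim1/R$, which is much larger than $10/N$.

The function $\phi$ is symmetric with respect to the plane $\{x'=-\eta_n\}$, so that $\partial_{x'}\log\phi$ vanishes on this plane. The second estimate of \eqref{eq:Harnack} gives
$$
|\partial_{\mathbf n}\log\phi|=h'\,|\partial_{x'}\log\phi|\lesssim\frac1{Nh'}\quad\text{on }Z_n .
$$

Where $h'\leq1$, we have $\rho'\leq\sqrt2$ and thus $\rho\gtrsim1$. Lemmas~\ref{lem:LimitSet}(2) and \ref{lem:Decay}, together with \eqref{eq:Size}, give
$$
f\lesssim\Bigl(\frac{h'}{\rho'}\Bigr)^{\delta}S\,(\rho')^{\delta-1}=S\,\frac{(h')^\delta}{\rho'} .
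$$
In polar coordinates $(y',h')=(\rho'\cos\theta,\rho'\sin\theta)$, the contribution of this part of $Z_n$ is
$$
\lesssim\frac{S^2}N\int_0^\pi(\sin\theta)^{2\delta-3}\,d\theta\int_{c/R}^{\sqrt2}(\rho')^{2\delta-4}\,d\rho'
\lesssim\frac{S^2R^{3-2\delta}}N=N^{1-4\delta/3}S^2,
$$
for some constant $c>0$. Here we used that $1<\delta<\frac32$.

Where $h'\geq1$, we use \eqref{eq:Poisson} directly. The measure $\nu$ is supported in $\{|x'|\leq2\}$ by Lemma~\ref{lem:LimitSet}(2), and is invariant under $z'\mapsto z'+4i$. If $m$ is its mass per period, it follows that $f\asymp m\,(h')^{1-s}$ on this part of $Z_n$, uniformly for $s\in[\delta,2]$. Applying \eqref{eq:Size} at the point $y'=0$, $h'=1$ shows that $m\lesssim S$. Hence $f\lesssim S$, and the contribution of this part is
$$
\lesssim\frac{S^2}N\int_1^\infty\frac{dh'}{(h')^3}\lesssim\frac{S^2}N\leq N^{1-4\delta/3}S^2 .
$$

This proves the first assertion. It implies that $N^{\delta-1}\sqrt E\lesssim N^{\delta/3-1/2}S$, which is the second one.
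\end{proof}

\subsection{The profile of the ground state along the row}

For $x_0\in[0,N]$, let $\epsilon=1$ if $x_0\leq N/2$, and $\epsilon=-1$ otherwise. For $2\leq\rho\leq N/10$, consider the rectangle
$$
Q(x_0,\rho)=\bigl\{(w,t)=(x_0+\epsilon u\rho+i\rho,\ t);\ 1\leq u\leq2,\ |t|\leq1\bigr\}.
$$
Its points satisfy $x\geq0$, $x+\rho\leq N$ and $\rho\geq2$, so that it is contained in $P$. They are within bounded distance of $(x_0+i\rho,0)$, and $\phi\asymp\Phi\asymp\rho^{1-\delta}$ there. For a function $v$, let $[v](x_0,\rho)$ be its average over $Q(x_0,\rho)$ with respect to $du\,dt$.

\begin{lem}
\label{lem:Profile}
There is a number $c_N\gtrsim S$ such that, uniformly for $x_0\in[0,N]$,
$$
[f/\phi](x_0,2)=c_N\,\omega(x_0)+o(S).
$$
\end{lem}

\begin{proof}
The rectangles $Q(x_0,\rho)$ with $\rho_1\leq\rho\leq\rho_2$ sweep out a region $V$. In the coordinates $(u,\log\rho,t)$, the metric of $V$ is uniformly comparable to the Euclidean one. Since $\delta>1$, the Cauchy--Schwarz inequality gives
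\begin{equation}
\label{eq:Chain}
\bigl|[v](x_0,\rho_2)-[v](x_0,\rho_1)\bigr|\lesssim\int_V|\nabla v|
\lesssim N^{\delta-1}\Bigl(\int_V\rho^{2-2\delta}|\nabla v|^2\Bigr)^{1/2}.
\end{equation}

For $N$ large, the box
$$
\bigl\{N/10\leq x\leq9N/10,\ N/20\leq\rho\leq N/10,\ |t|\leq1\bigr\}
$$
is contained in $B$. Its isometry type does not depend on $N$, and its top face contains every $Q(x_0,N/10)$. Let $c_N$ be the average of $f/\Phi$ over this box. By the Poincar\'e and trace inequalities,
$$
[f/\Phi](x_0,N/10)=c_N+O\bigl(N^{\delta-1}\sqrt E\bigr).
$$
Applying \eqref{eq:Chain} to $f/\Phi$ in $B$, and then Proposition~\ref{prop:Energy}, we obtain
\begin{equation}
\label{eq:Far}
[f/\Phi](x_0,\rho)=c_N+o(S)\qquad\text{for }R\leq\rho\leq N/10 .
\end{equation}

On $Q(x_0,R)$, Lemma~\ref{lem:Asymptotics} shows that $\Phi/\phi=\omega(x_0)+O(1/R+R/N)$, and $f/\Phi\lesssim S$ by \eqref{eq:Size}. Hence $[f/\phi](x_0,R)=c_N\,\omega(x_0)+o(S)$. Applying \eqref{eq:Chain} to $f/\phi$ in $A$ now gives
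\begin{equation}
\label{eq:Near}
[f/\phi](x_0,\rho)=c_N\,\omega(x_0)+o(S)\qquad\text{for }2\leq\rho\leq R .
\end{equation}

Finally, choose $(x_0,\rho)$ realizing the maximum that defines $S$. By the Harnack inequality, the corresponding average in \eqref{eq:Far} or \eqref{eq:Near} is $\gtrsim S$. Since $\omega$ is bounded on $[0,N]$, it follows that $c_N\gtrsim S$ for $N$ large.
\end{proof}

\subsection{The gluing condition}

We have not yet used the invariance of $f$ under $g^+$.

\begin{lem}
\label{lem:Gluing}
We have $[f/\phi](a,2)-[f/\phi](b,2)=O(\sqrt E)$.
\end{lem}

\begin{proof}
Fix a relatively compact connected Lipschitz domain $U\subset\HH^3$, lying outside all the $C_n^\pm$, with the following two properties: it contains the rectangle $\{|x|\leq4,\ \rho=2,\ |t|\leq1\}$, and its boundary contains a disk $D$ of the plane $C_0^+$. For $N$ large, $T^aU$ and $T^bU$ are contained in $A$, and $\phi\asymp1$ on them.

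By the Poincar\'e and trace inequalities on $U$, for $n\in\{a,b\}$ the number $[f/\phi](n,2)$ differs by $O(\sqrt E)$ from the average of $f/\phi$ over $T^nD$. These two averages are equal. Indeed, $g^+$ maps $T^aD$ isometrically onto $T^bD$, and it preserves both $f$ and $\phi$ because it belongs to $\Gamma_N\cap W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Drop}]
Lemmas~\ref{lem:Profile} and \ref{lem:Gluing} and Proposition~\ref{prop:Energy} show that
$$
c_N\bigl(\omega(b)-\omega(a)\bigr)=o(S),\qquad\text{with }c_N\gtrsim S .
$$
However,
$$
\omega(b)-\omega(a)=\Bigl(1+\frac2{3\kappa}\Bigr)^{2\delta-2}-\Bigl(1+\frac1{3\kappa}\Bigr)^{2\delta-2}
$$
is positive and independent of $N$. This is a contradiction.
\end{proof}

\section{Convex cocompact examples}
\label{sect:ConvexCocompact}

From now on, we fix $\kappa=1$ and an integer $N$ such that $\Hdim\Lambda(\Gamma_N)<\delta$.

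\subsection{Replacing tangencies by small angles}

Let $q$ be a large even integer. Keep the centers of the circles $C_n^\pm$, and increase their radius to
$$
r_q=\frac1{2\cos(\pi/2q)} .
$$
Circles that were tangent now meet with dihedral angle $\pi/q$, measured outside both of them.

A circle centered at $c\in\R$ is orthogonal to the new $C_n^\pm$ exactly when its radius is $\bigl((c-n)^2+\frac14-r_q^2\bigr)^{1/2}$. For the new mirror $M_0$, take the circle of this type with $n=0$ and $c=-N/2$. For $M_N$, take $n=N$ and a center $c=c_q$ close to $0$. When $r_q=\frac12$ and $c=0$ the two mirrors are tangent, and increasing $c$ makes them cross. By continuity, we can choose $c_q\to0$ so that they meet with dihedral angle $\pi/q$.

These circles bound a polyhedron $P_q$, whose face planes converge to those of $P$ as $q\to\infty$. Its edges are of two types:
\begin{itemize}
\item $C_n^+\cap C_n^-$, $C_n^\pm\cap C_{n+1}^\pm$ and $M_0\cap M_N$, with angle $\pi/q$;
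\item $M_0\cap C_0^\pm$ and $M_N\cap C_N^\pm$, with angle $\pi/2$.
\end{itemize}
All other pairs of circles are disjoint. Pair the faces as in \S\ref{subsect:Polyhedron}, where $r_n^\pm$ now denotes the reflection in the enlarged circle. Let $G_q$ be the group generated by these face pairings.

\begin{lem}
\label{lem:Cocompact}
The group $G_q$ is discrete and convex cocompact, with fundamental polyhedron $P_q$.
\end{lem}

\begin{proof}
We check the edge conditions of Poincar\'e's Polyhedron Theorem. They are clear for an edge between two faces paired by reflections.

The cycle of the edge $C_a^+\cap C_a^-$ has total angle $2\pi/q$. Its cycle transformation is $(g^-)^{-1}g^+=r_a^-r_a^+$, a rotation of order $q$.

For $j=a\pm1$ and $k=j+b-a$, the cycle of $C_a^+\cap C_j^+$ passes twice through this edge and twice through $C_b^+\cap C_k^+$. Its total angle is $4\pi/q$, and its cycle transformation is
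$$
r_j^+(g^+)^{-1}r_k^+g^+=(r_j^+r_a^+)^2,
$$
a rotation of order $q/2$. The same holds for the lower circles.

No two faces are tangent, so there is no condition at infinity. Every ideal point of $P_q$ lies on at most two face circles, which then cross. All these points belong to the domain of discontinuity, and $G_q$ is therefore convex cocompact.
\end{proof}

\subsection{Acylindricity}

\begin{lem}
\label{lem:Carpet}
The limit set of $G_q$ is a Sierpi\'nski carpet.
\end{lem}

\begin{proof}
The limit set of a convex cocompact group is homeomorphic to its Gromov boundary. It thus suffices to find a convex cocompact group, isomorphic to $G_q$, whose limit set is a carpet.

Let $L$ be the unit circle, and let $U$ and $V$ be two lines through $0$ making an angle $\pi/(2Nq)$. Choose a circle $C$ centered on $U$ that meets $V$ with angle $\pi/2q$, and rescale it so that it also meets $L$ with angle $\pi/2q$. The four corresponding planes bound a Coxeter tetrahedron, whose three other dihedral angles are right angles. Let $W_q$ be its reflection group.

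The vertices $LUV$ and $LCU$ of this tetrahedron lie in $\HH^3$. The vertices $LCV$ and $CVU$ are hyperideal, of types $(2,2q,2q)$ and $(2,2q,2Nq)$. Cutting them off along their polar planes leaves a compact polyhedron, in which the two new faces are disjoint and are orthogonal to the faces that they meet; see \cite{Vin}. The $W_q$--translates of this polyhedron fill a convex set bounded by disjoint planes. Hence $W_q$ is convex cocompact, its convex core has nonempty totally geodesic boundary, and its limit set is a Sierpi\'nski carpet.

Now take the union of $4N$ chambers of $W_q$ around the vertex $LUV$, made of $2N$ consecutive sectors on each side of $L$, starting from $U$. This polyhedron has the same faces, edges and dihedral angles as $P_q$. Its mirrors are two lines making an angle $\pi/q$, and the role of $T$ is played by the rotation of angle $\pi/(Nq)$ around $0$. Pair its faces by the same formulas as for $P_q$. These pairings belong to $W_q$, and the proof of Lemma~\ref{lem:Cocompact} applies to them without change. They therefore generate a subgroup of index $4N$ in $W_q$, for which Poincar\'e's theorem gives the same presentation as for $G_q$.
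\end{proof}

\subsection{Semicontinuity of the dimension}
\label{subsect:Semicontinuity}

\begin{prop}
\label{prop:Semicontinuity}
For every sufficiently large even integer $q$,
$$
\Hdim\Lambda(G_q)<\delta .
$$
\end{prop}

\begin{proof}
Suppose that this fails for a sequence of integers $q\to\infty$. Let $f_q$ be the ground state of $G_q$, normalized so that $\int_{P_q}f_q^2=1$. Its eigenvalue $\lambda_q$ satisfies $\lambda_q\leq\lambda<1$. We first show, by a standard localization argument, that the mass of $f_q$ cannot all escape to infinity.

Work in the ball model, and let $I$ be the compact set of ideal points of $P$. Cover $I$ by finitely many open Euclidean balls $U_i$, centered at points $\xi_i\in I$, so that the closure of $U_i$ meets only those face planes of $P$ that pass through $\xi_i$. For $q$ large, $U_i$ meets only the corresponding face planes of $P_q$. These bound a chamber of a finite reflection group: there is at most one plane, or there are two planes with angle $\pi/2$ or $\pi/q$, or there are three planes with angles $\pi/2$, $\pi/2$, $\pi/q$. A function $v\in H^1(P_q)$ supported in $U_i$ can therefore be extended by zero to this chamber, and then to $\HH^3$ by reflection. Since the bottom of the spectrum of $\HH^3$ is $1$,
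\begin{equation}
\label{eq:Local}
\int_{P_q}v^2\leq\int_{P_q}|\nabla v|^2 .
\end{equation}

Choose smooth functions $\chi_i$ on $\R^3$, supported in $U_i$, such that $\sum\chi_i^2\leq1$ with equality near $I$. Their hyperbolic gradients tend to $0$ at the sphere at infinity. Let $\epsilon=(1-\lambda)/2$. There is then a compact set $K\subset\HH^3$ such that, for all large $q$,
$$
\sum\chi_i^2=1\qquad\text{and}\qquad\sum|\nabla\chi_i|^2\leq\epsilon\qquad\text{on }P_q-K .
$$
On $P_q-K$, we consequently have $\sum|\nabla(\chi_if_q)|^2\leq|\nabla f_q|^2+\epsilon f_q^2$. On $K$, this sum is $O(f_q^2)$ by the Harnack inequality. Applying \eqref{eq:Local} to each $\chi_if_q$ gives
$$
1-\int_{P_q\cap K}f_q^2\leq\sum_i\int_{P_q}|\nabla(\chi_if_q)|^2\leq\lambda+\epsilon+C\int_{P_q\cap K}f_q^2,
$$
with $C$ independent of $q$. Hence $\int_{P_q\cap K}f_q^2$ is bounded away from $0$.

By the Harnack inequality again, the $f_q$ are bounded above and below on every compact set. A subsequence therefore converges to a positive eigenfunction $f$ on $\HH^3$, with eigenvalue at most $\lambda$. This function is $\Gamma_N$--invariant because the generators of $G_q$ converge to those of $\Gamma_N$, and $\int_Pf^2\leq1$ by Fatou's Lemma. The bottom of the $L^2$ spectrum of $\HH^3/\Gamma_N$ is thus at most $\lambda=\delta(2-\delta)$. By Theorem~\ref{thm:Sullivan}, this means that $\Hdim\Lambda(\Gamma_N)\geq\delta$, contrary to our choice of $N$.
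\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Take $q$ as in Proposition~\ref{prop:Semicontinuity}. By Selberg's Lemma, $G_q$ contains a torsion-free orientation-preserving subgroup $\Gamma$ of finite index. The manifold $\HH^3/\Gamma$ is convex cocompact by Lemma~\ref{lem:Cocompact}, and its limit set $\Lambda(\Gamma)=\Lambda(G_q)$ has dimension less than $\delta$.

If the boundary were compressible, this limit set would be disconnected. If there were an essential annulus, it would be disconnected by a pair of points. Both are impossible for a Sierpi\'nski carpet, so that $\HH^3/\Gamma$ is acylindrical by Lemma~\ref{lem:Carpet}.
\end{proof}

\end{document}
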